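\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

{\theoremstyle{definition}\newtheorem{df}{Definition}[section]}
{\theoremstyle{definition}\newtheorem{rem}[df]{Remark}}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prob}[df]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ccp}{\mathbb{C}P^2\sharp\mathbb{C}P^2}

\title[Quasitoric manifolds over a cube away from the prime 2]{Cohomological rigidity of quasitoric manifolds over a cube away from the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

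\begin{abstract}
We prove that the cohomology ring of a quasitoric manifold over a cube of any dimension determines its homotopy type once the single prime $2$ is inverted. In fact, every homomorphism between the $\Z[1/2]$-cohomology rings of two such manifolds is induced by a map between their localizations. At the prime $2$ the situation is the opposite: for $n\geq 4$, one integral cohomology ring is shared by $2^{n-3}$ quasitoric manifolds over $I^n$ with pairwise distinct $2$-local homotopy types.
\end{abstract}

\maketitle

\section{Introduction}

Quasitoric manifolds are the closed $2n$-manifolds with a locally standard action of an $n$-torus whose orbit space is a simple polytope. Davis and Januszkiewicz \cite{DJ91} introduced them and showed how to read off their cohomology rings from an integer matrix. Much of the later work on their classification is organized around the cohomological rigidity problem (see Masuda and Suh \cite{MS08}).

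\begin{prob}\label{prob}
Does the cohomology ring of a quasitoric manifold determine its homeomorphism type, or at least its homotopy type?
\end{prob}

The cube $I^n$ has been a principal test case. For Bott manifolds, Choi, Hwang, and Jang \cite{CHJ25} proved that every cohomology ring isomorphism is induced by a diffeomorphism. Hasui \cite{Has17} realized all such isomorphisms by homeomorphisms for $(\ccp)$-bundle type quasitoric manifolds, and for all quasitoric manifolds over $I^3$. His result over $I^3$ rests on a list of the characteristic matrices and on the classification of $6$-manifolds, and neither tool is available for general $n$. Recently Fu, Gong, Ivanov, and Li \cite{FGIL} answered Problem \ref{prob} in the negative. Their counterexamples include a pair over $I^n$ for every $n\geq4$.

What remains is to find out how much of the expected rigidity is true. Fu, So, Song, and Theriault \cite{FSST} proved a localized version over products of simplices of equal dimension; over $I^n$ it requires the primes up to $n$ to be inverted. Hasui and Kishimoto \cite{HK} showed that the cohomology ring determines the $p$-local stable homotopy type of a quasitoric manifold of dimension at most $2p^2-4$. In both results a given prime is covered only in a bounded range of dimensions.

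We remove this restriction for all odd primes and all quasitoric manifolds over cubes. For a subring $R$ of $\Q$, let $M_R$ be the $R$-localization of a simply connected space $M$.

\begin{thm}\label{main1}
Let $M$ and $M'$ be quasitoric manifolds over cubes, and let $R$ be a subring of $\Q$ containing $1/2$. Then every homomorphism of graded rings $H^*(M';R)\to H^*(M;R)$ is induced by a map $M_R\to M'_R$. In particular, every isomorphism is induced by a homotopy equivalence.
\end{thm}

This follows from a statement about the manifolds themselves.

\begin{thm}\label{main2}
Let $M$ be a quasitoric manifold over $I^n$ $(n\geq2)$ and $M'$ a quasitoric manifold over a cube. For every homomorphism of graded rings $\varphi\colon H^*(M';\Z)\to H^*(M;\Z)$ there is a continuous map $f\colon M\to M'$ such that $f^*=2^{n-2}\varphi$ on $H^2(M';\Z)$.
\end{thm}

Thus two quasitoric manifolds over $I^n$ with isomorphic cohomology rings are always related by a map whose degree is a power of $2$, up to sign. The pairs in \cite{FGIL} show that inverting $2$ is necessary. By refining their construction, we show that the failure at $2$ grows at least exponentially with $n$.

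\begin{thm}\label{main3}
For each $n\geq4$ there are $2^{n-3}$ quasitoric manifolds over $I^n$ with isomorphic integral cohomology rings such that every map between two different ones has even degree. Their $2$-localizations are pairwise homotopy inequivalent.
\end{thm}

So the homotopy version of Problem \ref{prob} over cubes is decided at every prime. We do not attempt to enumerate the $2$-local homotopy types with a given cohomology ring.

To prove Theorem \ref{main2}, we construct nowhere-zero sections of sums of two line bundles with vanishing Euler class. This is the approach of Ishida \cite{Ish12}, who showed by induction along the tower that such sections always exist over a Bott manifold. A general quasitoric manifold over a cube has no tower, and the obstructions involve $\pi_j(S^3)$ for arbitrarily large $j$. We get around this in two steps. First, a relation $uv=0$ in degree two forces the relevant blocks of the characteristic matrix into one explicit family. This step is arithmetic, and it uses an elliptic curve of rank zero. It allows us to break every relation into relations with at most five terms. Second, we realize these short relations at each odd prime by a gluing argument that is equivariant for complex conjugation.

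Section 2 fixes the notation and translates the realization of homomorphisms into a problem about sections. The two steps above occupy Sections 3 and 4. They are combined in Section 5 to give Theorems \ref{main1} and \ref{main2}. Theorem \ref{main3} is proved in Section 6.

\section{Preliminaries}

\subsection{Quasitoric manifolds over $I^n$}

For a finitely generated abelian group $\Lambda$, put $T_\Lambda:=\Hom(\Lambda,S^1)$. For $a,b\in\Lambda$, let $S(a,b)$ be the unit sphere of $\C^2$, on whose coordinates $T_\Lambda$ acts by the characters $a$ and $b$.

\begin{df}
A \emph{square} is a rational square matrix whose diagonal entries are $1$ and whose principal minors are all $\pm1$. Following \cite{Has17}, a square with integer entries is called a \emph{characteristic square}. To a square $\xi=(\xi_{ij})$ of order $n$ we attach indeterminates $x_1,\dots,x_n$ and the linear forms $y_i:=\sum_j\xi_{ij}x_j$.
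\end{df}

A \emph{transversal} of a list of pairs is a choice of one member from each pair. Let $\xi$ be a characteristic square and $\Gamma:=\bigoplus_i\Z x_i$. Every transversal of the pairs $(x_i,y_i)$ is a basis of $\Gamma$, so $T_\Gamma$ acts freely on
\[ \calZ:=S(x_1,y_1)\times\dots\times S(x_n,y_n). \]
Put $M(\xi):=\calZ/T_\Gamma$. We use the following standard facts; see \cite{DJ91} and \cite[Section 2]{Has17}.
\begin{itemize}
\item $M(\xi)$ is a quasitoric manifold over $I^n$, and every quasitoric manifold over $I^n$ is homeomorphic to some $M(\xi)$.
\item $M(\xi)$ is homotopy equivalent to a finite complex of dimension $2n$ with cells in even dimensions only.
\item Let $L_a$ be the line bundle associated with $a\in\Gamma$. Then $a\mapsto c_1(L_a)$ identifies $\Gamma$ with $H^2(M(\xi);\Z)$, and
\[ H^*(M(\xi);\Z)=\Sym(\Gamma)/(x_1y_1,\dots,x_ny_n). \]
\item $w_2(M(\xi))=\sum(x_i+y_i)\bmod2$ and $p_1(M(\xi))=\sum(x_i^2+y_i^2)$.
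\end{itemize}

\subsection{Strong pairs}

The following term is taken from \cite{FGIL}.

\begin{df}
A pair $(u,v)$ in $H^2(M;\Z)$ is \emph{strong} if $L_u\oplus L_v$ has a nowhere-zero section. For $M=M(\xi)$, this means that there is a $T_\Gamma$-map $\calZ\to S(u,v)$.
\end{df}

The pairs $(x_i,y_i)$ and $(0,v)$ are strong, and continuous maps pull strong pairs back to strong pairs. For $z\in\C$ and $m\in\Z$, put $z^{[m]}:=|z|(z/|z|)^m$, with $0^{[m]}:=0$. The \emph{power map}
\[ S(u,v)\to S(lu,mv),\qquad (z_1,z_2)\mapsto(z_1^{[l]},z_2^{[m]}), \]
is equivariant and has degree $lm$. Hence $(lu,mv)$ is strong whenever $(u,v)$ is. Since $S^3$ is a group, a self-map of degree $d$ acts on every $\pi_j(S^3)$ as multiplication by $d$.

\begin{lem}\label{realize}
Let $M=M(\xi)$ and $M'=M(\xi')$, and let $h\colon\Gamma'\to\Gamma$ be a homomorphism such that all the pairs $(h(x'_i),h(y'_i))$ are strong. Then some map $M\to M'$ induces $h$ on $H^2$.
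\end{lem}

\begin{proof}
The product of the maps $\calZ\to S(h(x'_i),h(y'_i))$ is a map $\calZ\to\calZ'$ that is equivariant along the homomorphism $T_\Gamma\to T_{\Gamma'}$ dual to $h$. The induced map of orbit spaces pulls $L_a$ back to $L_{h(a)}$.
\end{proof}

In particular, for each integer $N$ there is a self-map $\psi_N$ of $M$ that acts on $H^2$ as multiplication by $N$.

\section{Characteristic squares with a full relation}

We call a rational quadratic form \emph{decomposable} if it is a product of two rational linear forms, possibly zero. Such a form has rank at most $2$. A square $\xi$ \emph{admits a full relation} if $\sum_i c_ix_iy_i$ is decomposable for some rational numbers $c_i$, all of them non-zero. This property is preserved by the following three operations.
\begin{itemize}
\item \emph{Passing to a principal submatrix}, that is, setting some of the $x_j$ equal to $0$.
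\item \emph{Rescaling} $(x_i,y_i)$ to $(d_ix_i,d_iy_i)$ with $d_i\in\Q^\times$. This replaces $\xi_{ij}$ by $d_i\xi_{ij}/d_j$.
\item \emph{Pivoting at $j$}, that is, interchanging $x_j$ and $y_j$ and then changing the signs of some $y_i$ to restore the diagonal. Up to signs, this leaves the $j$-th row and column unchanged and replaces $\xi_{il}$ by $\xi_{il}-\xi_{ij}\xi_{jl}$ for $i,l\neq j$.
\end{itemize}

Draw an arrow $i\to j$ when $i\neq j$ and $\xi_{ij}\neq0$. We call $\xi$ \emph{strongly connected} if every index can be reached from every other one along arrows. For $r,s\geq1$, put
\[ \beta_{r,s}:=\begin{pmatrix}U_r&\mathbf 1_{r,s}\\2\cdot\mathbf 1_{s,r}&U_s\end{pmatrix}, \]
where $\mathbf 1_{r,s}$ is the $(r\times s)$-matrix of ones, and $U_r$ has the entries $1$ on the diagonal, $2$ above it, and $0$ below it. For instance, $M(\beta_{1,1})$ is $\ccp$. The purpose of this section is the following classification.

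\begin{thm}\label{structure}
Let $\xi$ be a strongly connected characteristic square of order at least $2$ that admits a full relation. Then $\xi$ becomes some $\beta_{r,s}$ after a permutation of the indices and a rescaling by factors of the form $\pm2^m$ $(m\in\Z)$.
\end{thm}

We start with a Diophantine lemma. Its equation is the case $n=-1$ of the equation $(\sum r_i)(\sum 1/r_i)=n$ studied in \cite{BGN93}.

\begin{lem}\label{dioph}
The equation $(r_1+r_2)(r_2+r_3)(r_3+r_1)=-2r_1r_2r_3$ has no solution in non-zero rational numbers.
\end{lem}

\begin{proof}
We may take $r_3=1$. With $s:=r_1+r_2$ and $m:=r_1r_2\neq0$, the equation reads $m(s+2)=-s(s+1)$. Hence $s\notin\{0,-1,-2\}$ and
\[ (r_1-r_2)^2=s^2-4m=\frac{s(s^2+6s+4)}{s+2}. \]
It follows that $X:=(s+2)/s$ and $Y:=(r_1-r_2)(s+2)/s^2$ satisfy $Y^2=X^3+X^2-X$. This is the elliptic curve 20A2 of \cite[Table 1]{Cre97}, whose group of rational points has order $6$. Its affine rational points are therefore $(0,0)$ and $(\pm1,\pm1)$. But $X\neq1$ by definition, and $X=0,-1$ give $s=-2,-1$.
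\end{proof}

For the next three lemmas, let $\xi$ be a square that admits a full relation. Let $d(J)$ be its principal minor on a set $J$ of indices, with $d(\emptyset)=1$. Each product $\xi_{il}\xi_{li}$ $(i\neq l)$ is $0$ or $2$. Let $\calG$ be the graph whose edges are the pairs with $\xi_{il}\xi_{li}=2$, and let $e(J)$ be the number of its edges inside $J$. For a triple $J=\{i,l,m\}$ we have
\begin{equation}\label{triple}
d(J)=1-2e(J)+\gamma+\gamma',\qquad \gamma:=\xi_{il}\xi_{lm}\xi_{mi},\quad\gamma':=\xi_{li}\xi_{ml}\xi_{im},
\end{equation}
and $\gamma\gamma'$ is $8$ if $e(J)=3$ and $0$ otherwise. We call $\gamma,\gamma'$ the \emph{cyclic products} of $J$.

\begin{lem}\label{quadratic}
We have $d(J)=(-1)^{e(J)}$ for all $J$, and pivoting does not change $\calG$. Moreover, $\calG$ has no triangle. The cyclic products of a triple $J$ are $0,0$ if $e(J)\leq1$, and they are $0,4$ in some order if $e(J)=2$.
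\end{lem}

\begin{proof}
Write $\sd$ for the symmetric difference, and put
\[ D_{il}(J):=d(J)\,d(J\sd\{i\})\,d(J\sd\{l\})\,d(J\sd\{i,l\}). \]
The number $d(J)$ is the determinant of the transversal that uses $y_i$ exactly for $i\in J$. So pivoting at $j$ replaces $d(J)$ by $d(J\sd\{j\})\prod_{i\in J}\epsilon_i$ for some signs $\epsilon_i$, and it replaces $D_{il}(J)$ by $D_{il}(J\sd\{j\})$.

We claim that $D_{il}(J)$ is independent of $J$. It does not change when $J$ is altered at $i$ or $l$. So if the claim fails, then after renumbering there is a $J$ with
\[ \prod_{K\subseteq\{1,2,3\}}d(J\sd K)=-1. \]
Altering $J$ at one of $1,2,3$ then reverses the sign of exactly one of $D_{23},D_{13},D_{12}$, respectively. We may therefore assume that all three are $1$ at $J$. After pivoting at the elements of $J$, we may also assume $J=\emptyset$. Then $e(\{1,2,3\})=0$ and $d(\{1,2,3\})=-1$. By \eqref{triple}, after renumbering again, $\xi_{12}\xi_{23}\xi_{31}=-2$ and $\xi_{21}=\xi_{32}=\xi_{13}=0$.

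Restrict the full relation to these three indices and write it as $(\sum u_ix_i)(\sum v_ix_i)$. Then $u_iv_i=c_i\neq0$. With $r_i:=v_i/u_i$, we have $c_i\xi_{il}=u_iu_l(r_i+r_l)$ for $(i,l)=(1,2),(2,3),(3,1)$. The product of these three equations contradicts Lemma \ref{dioph}, and the claim follows.

Since $D_{il}=1-\xi_{il}\xi_{li}$, the claim gives the invariance of $\calG$, and it gives $d(J)=(-1)^{e(J)}$ by induction on $|J|$. Now \eqref{triple} shows that $\gamma+\gamma'$ is $0$ for $e(J)\leq1$ and $4$ for $e(J)\geq2$. As $\gamma+\gamma'=4$, $\gamma\gamma'=8$ has no real solution, the remaining assertions follow.
\end{proof}

\begin{lem}\label{nopath}
The graph $\calG$ has no induced path on four vertices.
\end{lem}

\begin{proof}
Otherwise we may assume that $\xi$ has order $4$ and that the edges are $12$, $23$, $34$. Pivoting at $2$ if necessary, we get $\xi_{31}\neq0$. Then, pivoting at $3$ if necessary, we also get $\xi_{24}\neq0$. Hence $\xi_{13}=\xi_{42}=0$. By Lemma \ref{quadratic} we have $\xi_{31}\xi_{14}\xi_{43}=\xi_{12}\xi_{24}\xi_{41}=0$, so $\xi_{14}=\xi_{41}=0$. The same lemma gives $\xi_{12}\xi_{23}\xi_{31}=\xi_{24}\xi_{43}\xi_{32}=4$. Rescale so that $\xi_{12}=\xi_{23}=\xi_{34}=1$. Then $\xi$ and the Hessian matrix of $\sum c_ix_iy_i$ are
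\[
\begin{pmatrix}1&1&0&0\\2&1&1&1\\4&2&1&1\\0&0&2&1\end{pmatrix},\qquad
\begin{pmatrix}2c_1&c_1+2c_2&4c_3&0\\c_1+2c_2&2c_2&c_2+2c_3&c_2\\4c_3&c_2+2c_3&2c_3&c_3+2c_4\\0&c_2&c_3+2c_4&2c_4\end{pmatrix}.
\]
Subtract the fourth row of the Hessian from the third. The minor on the rows $1,2,3$ and the columns $1,2,4$ is then $c_3(4c_2^2-c_1^2)$, and it must vanish. Setting $x_3=x_4=0$ therefore gives a binary form of discriminant $c_1^2+4c_2^2=8c_2^2$. This is not a rational square, so the form is not decomposable, a contradiction.
\end{proof}

The next lemma is an instance of the known fact that principal minors detect strong connectedness \cite{HL84}. We include a short proof.

\begin{lem}\label{connected}
If $\xi$ is strongly connected, then $\calG$ is connected.
\end{lem}

\begin{proof}
Let $A:=\xi+\mathrm{diag}(t_1,t_2,\dots)$ with indeterminates $t_j$. Put $F:=\det A=\sum_Jd(J)\prod_{j\notin J}t_j$, and let $A^{il}$ be the minor without row $l$ and column $i$. Jacobi's identity says
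\[ A^{il}A^{li}=\partial_iF\,\partial_lF-F\,\partial_i\partial_lF\qquad(i\neq l). \]
Suppose that $i$ and $l$ lie in different components of $\calG$. By Lemma \ref{quadratic}, $F$ is a product of two polynomials in disjoint sets of variables, one set containing $t_i$ and the other $t_l$. So the right-hand side vanishes.

On the other hand, take a shortest directed path $i=i_0\to\dots\to i_m=l$. In $A^{il}$, consider the coefficient of the product of the $t_j$ with $j$ off this path. Up to sign, it is the minor of $\xi$ on the rows $i_0,\dots,i_{m-1}$ and the columns $i_1,\dots,i_m$. This submatrix is triangular with non-zero diagonal, so $A^{il}\neq0$. Likewise $A^{li}\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The graph $\calG$ is connected, and it has neither a triangle nor an induced path on four vertices. It is bipartite, because a shortest odd cycle would be induced and of length at least $5$. It is complete bipartite, because non-adjacent vertices on opposite sides would be at distance at least $3$. Let $I_1,I_2$ be its sides, and fix $i_0\in I_1$ and $j_0\in I_2$. The entries of $\xi$ along edges are $\pm1$ or $\pm2$. So a rescaling by factors $\pm2^m$ achieves $\xi_{ij_0}=\xi_{i_0j}=1$ for all $i\in I_1$ and $j\in I_2$. Then $\xi_{j_0i}=\xi_{ji_0}=2$.

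For distinct $i,l\in I_1$, the cyclic products of $\{i,l,j_0\}$ are $2\xi_{il}$ and $2\xi_{li}$. Hence $\{\xi_{il},\xi_{li}\}=\{0,2\}$ by Lemma \ref{quadratic}. By the same lemma, the arrows inside $I_1$ contain no directed triangle. So $I_1$ can be ordered in such a way that $\xi_{il}=2$ for $i<l$. The same argument applies to $I_2$.

Finally, let $i<l$ in $I_1$ and $j\in I_2$. From $\xi_{il}\xi_{lj}\xi_{ji}=4$ we get $\xi_{lj}\xi_{ji}=2=\xi_{ij}\xi_{ji}$, and so $\xi_{lj}=\xi_{ij}$. Therefore $\xi_{ij}=\xi_{i_0j}=1$ and $\xi_{ji}=2$ for all $i\in I_1$ and $j\in I_2$.
\end{proof}

\section{Relations with at most five terms}

In this section $p$ is an odd prime, and $\Lambda$ is a finitely generated abelian group without $p$-torsion. Put $G_\Lambda:=T_\Lambda\rtimes\Z/2$, where $\Z/2$ acts by inversion. We let $\Z/2$ act on $S(u,v)$ by conjugating both coordinates. Then $G_\Lambda$ acts on $S(u,v)$ through $SO(4)$, and the power maps are $G_\Lambda$-maps.

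Let $N_j$ be the largest divisor of $j!$ prime to $p$. Define the $G_\Lambda$-space $S_p(u,v)$ as the mapping telescope of the power maps
\[ S(N_1u,N_1v)\to S(N_2u,N_2v)\to\cdots. \]
Its homotopy groups are $\pi_j(S^3)\otimes\Zp$, and $G_\Lambda$ acts trivially on them.

\begin{df}
Let $P=((a_1,b_1),\dots,(a_k,b_k))$ be a list of pairs in $\Lambda$. It is \emph{independent} if every transversal is linearly independent in $\Lambda/p\Lambda$. Put
\[ S(P):=\prod_iS(a_i,b_i),\qquad Y(P):=EG_\Lambda\times_{G_\Lambda}S(P). \]
We say that $P$ \emph{forces} $(u,v)$ if the associated bundle over $Y(P)$ with fiber $S_p(u,v)$ has a section. Equivalently, there is a $G_\Lambda$-map $EG_\Lambda\times S(P)\to S_p(u,v)$.
\end{df}

\begin{lem}\label{rules}
\begin{enumerate}
\item If $P$ is independent, then the products $a_ib_i$ are linearly independent in $\Sym^2(\Lambda/p\Lambda)$. If moreover $k=\dim\Lambda/p\Lambda$, they form a regular sequence.
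\item If $uv=0$ in $\Sym^2(\Lambda\otimes\Q)$, then every $P$ forces $(u,v)$.
\item Suppose that $P$ forces $(u',v')$, that $u',v'\notin p\Lambda$, and that $uv\in\Q\,u'v'$ in $\Sym^2(\Lambda\otimes\Q)$. Then $P$ forces $(u,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo all $a_l$ with $l\neq i$, the product $a_ib_i$ remains non-zero while the other products vanish. This gives the linear independence. A common zero of the products over $\overline{\F}_p$ annihilates a transversal. So it is trivial when $k=\dim\Lambda/p\Lambda$, and the sequence is then regular.

(2) One of $u,v$ is torsion, of order prime to $p$. Hence $S(N_ju,N_jv)$ has a fixed point for large $j$.

(3) By (2) we may assume $uv\neq0$. By unique factorization, after possibly interchanging $u$ and $v$, we have $Nu=lu'$ and $Nv=mv'$ with integers $l,m$ and $N>0$ prime to $p$. Since $NN_j$ divides $N_{j+N}$, the power maps
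\[ S(N_ju',N_jv')\to S(NN_ju,NN_jv)\to S(N_{j+N}u,N_{j+N}v) \]
assemble to a $G_\Lambda$-map $S_p(u',v')\to S_p(u,v)$.
\end{proof}

The following lemma singles out a pair that can serve as the base of a $p$-local fibration.

\begin{lem}\label{base}
Let $\Lambda$ be free of rank $k+1$ and generated by the members of an independent list $P$ of $k$ pairs. Suppose that $\sum c_ia_ib_i$ is decomposable with all $c_i\in\Q^\times$. Choose $j$ such that $c_j$ has the largest $p$-adic valuation. Then $a_j$ and $b_j$, together with any transversal of the other pairs, form a basis of $\Lambda/p\Lambda$.
\end{lem}

\begin{proof}
We may assume that the transversal consists of the $a_l$ with $l\neq j$. Suppose that $b_j$ lies in the span of $a_1,\dots,a_k$ modulo $p$. Since the members of $P$ generate $\Lambda$, there is an $i\neq j$ such that $a_1,\dots,a_k,b_i$ is a basis of $\Lambda\otimes\Zp$. Modulo the $a_l$ with $l\neq i,j$, write
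\[ b_j=\lambda a_j+\mu a_i+\nu b_i\qquad(\lambda,\mu,\nu\in\Zp). \]
Then $p$ divides $\nu$, and so $\lambda$ is a unit by the independence of $P$. With $\kappa:=c_j/c_i\in\Zp$, the given form reduces to
\[ c_ia_ib_i+c_ja_jb_j=c_i(a_i+\kappa\nu a_j)(b_i+\kappa\mu a_j)+c_j(\lambda-\kappa\mu\nu)a_j^2. \]
Since $\lambda-\kappa\mu\nu$ is a unit, this has rank $3$, a contradiction.
\end{proof}

\begin{prop}\label{local}
Let $P$ be an independent list of $k\leq5$ pairs in $\Lambda$. If $u,v\in\Lambda$ satisfy $uv=\sum c_ia_ib_i$ in $\Sym^2(\Lambda\otimes\Q)$ with $c_i\in\Q$, then $P$ forces $(u,v)$.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=0$ is Lemma \ref{rules} (2). Pairs with $c_i=0$ can be discarded, so let all $c_i$ be non-zero. Then $uv\neq0$ by Lemma \ref{rules} (1).

\emph{Step 1: reduction to the setting of Lemma \ref{base}.}
Consider $\Q^{2k+2}$ with coordinates $A_i,B_i,U,V$ and the split quadratic form $\sum c_iA_iB_i-UV$. Evaluation at $a_i,b_i,u,v$ maps $\Hom(\Lambda,\Q)$ onto a totally isotropic subspace. This subspace lies in a totally isotropic subspace $W$ of dimension $k+1$. Regard the coordinates as elements of $W^*$, and let $\Lambda'\subset W^*$ be generated by the $A_i$ and $B_i$.

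The map $W^*\to\Lambda\otimes\Q$ sends $A_i,B_i,U,V$ to $a_i,b_i,u,v$. So $UV=\sum c_iA_iB_i$ is non-zero on $W$, and its factors $U,V$ lie in $\Lambda'\otimes\Q$. Hence $\Lambda'$ has rank $k+1$. If $m$ is the order of the torsion subgroup of $\Lambda$, we obtain a homomorphism $h\colon\Lambda'\to\Lambda$ with $h(A_i)=ma_i$ and $h(B_i)=mb_i$. In particular, the list $P':=((A_i,B_i))_i$ is independent.

Let $U',V'\in\Lambda'$ be primitive multiples of $U,V$, and suppose we know that $P'$ forces $(U',V')$. Restrict the group actions along $G_\Lambda\to G_{\Lambda'}$ and compose with the power map $S(P)\to S(h(P'))$. This shows that $P$ forces $(h(U'),h(V'))$. By Lemma \ref{rules} (1), $U'V'=\sum c'_iA_iB_i$ with $c'_i\in\Zp$ not all divisible by $p$. By the same lemma, $h(U')h(V')$ is then non-zero modulo $p$. So Lemma \ref{rules} (3) shows that $P$ forces $(u,v)$. We may therefore assume that $\Lambda$ and $P$ are as in Lemma \ref{base}.

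\emph{Step 2: a decomposition of $Y(P)$.}
Let $(a,b)$ be the pair given by Lemma \ref{base}, and let $P^-$ be the list of the other pairs. The groups
\[ \Lambda_a:=\Lambda/\Z a,\qquad\Lambda_b:=\Lambda/\Z b,\qquad\Lambda_0:=\Lambda/(\Z a+\Z b) \]
have no $p$-torsion, and $P^-$ is independent in each of them. Let $Y_a,Y_b,Y_0$ be the three corresponding spaces $Y(P^-)$. The sphere $S(a,b)$ is the join of its two coordinate circles, so it is the double mapping cylinder of
\[ G_\Lambda/G_{\Lambda_a}\longleftarrow G_\Lambda/G_{\Lambda_0}\longrightarrow G_\Lambda/G_{\Lambda_b}. \]
Consequently $Y(P)$ is the double mapping cylinder of $Y_a\leftarrow Y_0\to Y_b$. In $\Lambda_a$ and in $\Lambda_b$ the term $ab$ drops out of the relation. By induction, our bundle has sections over $Y_a$ and $Y_b$. It remains to show that any two sections over $Y_0$ are homotopic. The obstructions lie in the groups
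\begin{equation}\label{obstruction}
H^j(Y_0;\pi_j(S^3)\otimes\Zp)\qquad(j\geq3),
\end{equation}
with untwisted coefficients.

\emph{Step 3: the groups \eqref{obstruction} vanish.}
The double cover $\widetilde Y_0$ of $Y_0$ corresponding to $T_{\Lambda_0}$ is an iterated $S^3$-bundle over $BT_{\Lambda_0}$, whose Euler classes are the products of the pairs in $P^-$. We have $\dim\Lambda_0/p\Lambda_0=k-1$. So Lemma \ref{rules} (1) and the Gysin sequences show that $H^*(\widetilde Y_0;\F_p)$ is the quotient of $\Sym(\Lambda_0/p\Lambda_0)$ by a regular sequence of $k-1$ quadrics. It is therefore generated in degree $2$ and vanishes above degree $2(k-1)\leq8$.

The deck transformation acts by $-1$ in degree $2$, and $H^*(Y_0;\F_p)$ is the invariant subring. Hence $H^j(Y_0;\F_p)=0$ unless $j\in\{0,4,8\}$. As $Y_0$ has finite type, this gives the vanishing of \eqref{obstruction} for $j=3$. For $j>3$ the coefficient group is a finite $p$-group, so \eqref{obstruction} vanishes for $j\neq4,8$. Finally, $\pi_4(S^3)\cong\pi_8(S^3)\cong\Z/2$ by \cite{Tod62}, and $p$ is odd.
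\end{proof}

\begin{rem}
Complex conjugation is used only to dispose of $\pi_6(S^3)\cong\Z/12$. Without it, the argument would give Theorem \ref{main1} only after inverting $6$.
\end{rem}

\section{Cohomological rigidity away from $2$}

Let $M=M(\xi)$, with $\Gamma$ and $\calZ$ as in Section 2, and put $\Gamma_{(p)}:=\Gamma\otimes\Zp$. Until the end of Proposition \ref{allpstrong}, $p$ is a fixed odd prime.

\begin{df}
A decomposable form $\omega\in\Sym^2(\Gamma\otimes\Q)$ is \emph{$p$-strong} if, whenever $u,v\in\Gamma$ and $uv\in\Q\,\omega$, the pair $(Nu,Nv)$ is strong for some $N$ prime to $p$.
\end{df}

The zero form is $p$-strong. So is each $x_iy_i$, because $x_i$ and $y_i$ are primitive and form a strong pair.

\begin{lem}\label{short}
Let $P$ be an independent list of at most five pairs $(a_i,b_i)$ in $\Gamma_{(p)}$ such that every $a_ib_i$ is $p$-strong. Then every decomposable form in the $\Q$-span of the $a_ib_i$ is $p$-strong.
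\end{lem}

\begin{proof}
After multiplying by an integer prime to $p$, we may assume that the pairs lie in $\Gamma$ and are strong. Then there is a $T_\Gamma$-map $\calZ\to S(P)$. There is also a $T_\Gamma$-map $\calZ\to EG_\Gamma$, since the action on $\calZ$ is free. Let $u,v\in\Gamma$ with $uv$ in the span. Proposition \ref{local} yields a $T_\Gamma$-map $\calZ\to S_p(u,v)$. By compactness, its image lies in a finite part of the telescope, and this part retracts equivariantly onto some $S(N_ju,N_jv)$.
\end{proof}

The next lemma adds one strongly connected block to a relation.

\begin{lem}\label{block}
Let $(a_i,b_i)_{i\in I}$ be pairs in $\Gamma_{(p)}$ with $p$-strong products, and let $\omega'$ be a $p$-strong form. Suppose that
\[ \omega=\omega'+\sum_{i\in I}c_ia_ib_i\qquad(c_i\in\Q^\times) \]
is decomposable. Suppose also that there is a linear map $\rho\colon\Gamma_{(p)}\to\Zp^I$ with the following properties:
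\begin{enumerate}
\item[(a)] if $\omega'\neq0$, then $\rho\otimes\Q$ annihilates both factors of $\omega'$;
\item[(b)] $\rho(a_i)$ is the standard basis vector $e_i$, and $\rho(b_i)$ is the $i$-th row of a square $\eta$, where $\eta=(1)$ or $\eta=\beta_{r,s}$.
\end{enumerate}
Then $\omega$ is $p$-strong.
\end{lem}

\begin{proof}
By (b), $\rho$ takes every transversal to a basis. If $\omega'\neq0$, choose primitive $u',v'\in\Gamma$ with $u'v'\in\Q\,\omega'$. By (a), the list remains independent when $(u',v')$ is added to it. So for $|I|\leq4$ the assertion follows from Lemma \ref{short}.

Let $|I|\geq5$, and argue by induction on $|I|$. One of the two diagonal blocks of $\eta=\beta_{r,s}$ has order $t\geq3$. Number its indices $1,\dots,t$ in their order. If we set the other variables to zero, $\rho(\omega)$ becomes
\[ \sum_{i=1}^t(c_i-c_{i-1})(e_i+\dots+e_t)^2\qquad(c_0:=0). \]
This has rank at most $2$, and $c_1\neq0$. Hence $c_i=c_{i+1}$ for $i=1$ or $i=2$. Fix such an $i$.

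Write $\omega=uv$. Restricted to an index $l$ of the first block and an index $m$ of the second, $\rho(\omega)$ has discriminant $c_l^2+4c_m^2\neq0$. So $\rho(u)$ and $\rho(v)$ are linearly independent. Let $\epsilon$ be the linear functional given by the $i$-th coordinate of $\rho$ minus the $(i+1)$-st. From the shape of $\beta_{r,s}$ we read off
\[ \epsilon(a_i)=1,\qquad\epsilon(b_i)=\epsilon(a_{i+1})=\epsilon(b_{i+1})=-1. \]
Moreover, $\epsilon$ vanishes on all the other pairs and on the factors of $\omega'$. Apply to $\omega$ the derivation of $\Sym(\Gamma\otimes\Q)$ that extends $\epsilon$. We get
\[ \epsilon(u)v+\epsilon(v)u=c_i(b_i-a_i-a_{i+1}-b_{i+1}). \]
By (b), $\rho$ annihilates the right-hand side. Hence $\epsilon(u)=\epsilon(v)=0$, and so $b_i=a_i+a_{i+1}+b_{i+1}$. It follows that
\[ a_ib_i+a_{i+1}b_{i+1}=(a_i+a_{i+1})(a_i+b_{i+1}). \]
This form is $p$-strong by Lemma \ref{short}.

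Now replace the $i$-th and $(i+1)$-st pairs by the single pair $(a_i+a_{i+1},a_i+b_{i+1})$ with coefficient $c_i$, and delete the $(i+1)$-st coordinate of $\rho$. The form $\omega$ is unchanged. Conditions (a) and (b) hold for the principal submatrix of $\eta$ without the index $i+1$, which is $\beta_{r-1,s}$ or $\beta_{r,s-1}$. So the induction hypothesis applies.
\end{proof}

\begin{prop}\label{allpstrong}
Every decomposable form in the $\Q$-span of $x_1y_1,\dots,x_ny_n$ is $p$-strong.
\end{prop}

\begin{proof}
Write $\omega=\sum_{i\in J}c_ix_iy_i$ with all $c_i\neq0$. We use induction on $|J|$, the case $J=\emptyset$ being trivial. Among the strongly connected components of the arrow diagram on $J$, choose one, $I$, that receives no arrow from $J\setminus I$. Then
\[ \omega':=\sum_{l\in J\setminus I}c_lx_ly_l \]
does not involve the variables $x_i$ with $i\in I$. So it is obtained from $\omega$ by setting these variables to zero. Hence it is decomposable, and it is $p$-strong by induction.

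Let $\rho$ be the projection that sets all $x_j$ with $j\notin I$ to zero. If $\omega'\neq0$, then $\rho$ annihilates its factors. The form $\rho(\omega)$ is a full relation for the principal submatrix of $\xi$ on $I$. By Theorem \ref{structure}, this submatrix is $(1)$, or it becomes some $\beta_{r,s}$ after a permutation and a rescaling by units $d_i$ of $\Zp$. Lemma \ref{block}, applied to the pairs $(d_ix_i,d_iy_i)$, completes the proof.
\end{proof}

We now assemble the information at the different odd primes.

\begin{thm}\label{sections}
Let $M$ be a quasitoric manifold over $I^n$ $(n\geq2)$. If $u,v\in H^2(M;\Z)$ and $uv=0$ in $H^4(M;\Z)$, then $(2^{n-2}u,2^{n-2}v)$ is strong.
\end{thm}

\begin{proof}
Replace $M$ by a finite complex $X$ of dimension $2n$ with even cells only. For $0\leq j\leq n-2$, let $E_j$ be the sphere bundle of $L_{2^ju}\oplus L_{2^jv}$. For an odd prime $p$, let $E_{(p)}$ be the bundle with fiber $S_p(u,v)$. Power maps give fiber maps
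\[ E_0\to E_1\to\dots\to E_{n-2}\to E_{(p)}. \]
Each $E_j\to E_{j+1}$ has degree $4$ on the fibers. Each $E_j\to E_{(p)}$ induces $p$-localization, up to a unit, on the homotopy groups of the fibers. By Proposition \ref{allpstrong}, every $E_{(p)}$ has a section $\sigma_p$.

For $j=2,\dots,n$, we construct a section of $E_{j-2}$ over the $2j$-skeleton whose image in $E_{(p)}$ is homotopic to $\sigma_p$ for all odd $p$. The fibers are $2$-connected, so we can start with any section of $E_0$ over the $2$-skeleton. Suppose that a section and homotopies are given over the $(2j-2)$-skeleton. The obstruction to extending the section over a $2j$-cell is an element $o\in\pi_{2j-1}(S^3)$. It vanishes after localization at each odd prime, because $\sigma_p$ extends. If $j=2$, this gives $o=0$. If $j>2$, then $o$ lies in the $2$-primary component of $\pi_{2j-1}(S^3)$, which is annihilated by $4$ according to James \cite{Jam57}. In this case the section extends after composing with $E_{j-3}\to E_{j-2}$.

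Choose an extension over each $2j$-cell. The obstruction to extending the homotopy to $\sigma_p$ over the cell lies in $\pi_{2j}(S^3)\otimes\Zp$. The group $\pi_{2j}(S^3)$ is finite, so it maps onto the product of its localizations at the odd primes. We can therefore modify the extension so that all these obstructions vanish at once. The case $j=n$ is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $\varphi(x'_i)\varphi(y'_i)=0$ for every $i$. By Theorem \ref{sections}, Lemma \ref{realize} applies to the restriction of $2^{n-2}\varphi$ to $H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\varphi\colon H^*(M';R)\to H^*(M;R)$ be given. Choose a positive integer $m$, invertible in $R$, with $m\varphi(\Gamma')\subseteq\Gamma$. Since $H^4(M;\Z)$ is torsion-free, the pairs $(m\varphi(x'_i),m\varphi(y'_i))$ have zero product in it. By Theorem \ref{sections} and Lemma \ref{realize}, some map $f\colon M\to M'$ induces $N\varphi$ on $H^2$, where $N$ is $m$ times a power of $2$. (If $M=S^2$, every pair is strong.)

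The self-map $\psi_N$ of $M'$ becomes a homotopy equivalence after $R$-localization. The map $(\psi_N)_R^{-1}\circ f_R$ induces $\varphi$ in degree $2$, and hence in all degrees. If $\varphi$ is an isomorphism, this map is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{rem}
By \cite[Theorem 5.3]{CPS10}, a quasitoric manifold with the integral cohomology ring of one over $I^n$ is itself over a combinatorial cube. So the integral cohomology ring determines the $\Z[1/2]$-homotopy type of $M(\xi)$ among all quasitoric manifolds.
\end{rem}

\section{The prime $2$}

This section proves Theorem \ref{main3}. Two ideas are taken from \cite{FGIL}: comparing the projective bundles given by $u+v$ and $u-v$ when $uv=0$, and showing by Rokhlin's theorem that $(u,v)$ is not strong. We need a base on which all odd multiples of the pair fail to be strong, and whose rational cohomology has only scalar automorphisms.

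Let $B$ be the quasitoric manifold over $I^3$ given by the pairs
\[ (t,t),\qquad(x,y),\qquad(y-x+3t,\ y+x+t) \]
in $\Z t\oplus\Z x\oplus\Z y$. Every transversal is a basis, and
\[ H^*(B;\Z)=\Z[t,x,y]/(t^2,\ xy,\ y^2-x^2+2tx+4ty). \]
Orient $B$ so that $tx^2=ty^2=1$. Then $x^3=2$ and $y^3=-4$, so
\begin{equation}\label{cubic}
(ax+by+ct)^3=2a^3-4b^3+3c(a^2+b^2).
\end{equation}
We also have $w_2(B)=x+y$ and $p_1(B)=3x^2+3y^2-4tx+8ty$. Put
\[ u:=-2x+y+4t,\qquad v:=x+2y. \]
Then $uv=0$, $u^3=40$, $v^3=-30$, $p_1(B)v=-6$, and $u+v\equiv w_2(B)\bmod2$. In particular, $u^2$ and $v^2$ are linearly independent.

\begin{lem}\label{rokhlin}
If $l$ and $m$ are odd, then $(lu,mv)$ is not strong on $B$.
\end{lem}

\begin{proof}
Suppose that $L_{lu}\oplus L_{mv}$ has a nowhere-zero section. We may take it smooth, with second component transverse to zero. Let $D$ be the zero set of that component. It is a closed oriented $4$-manifold on which $L_{lu}$ is trivial, so $w_2(D)=(w_2(B)+v)|_D=u|_D=0$. By Rokhlin's theorem \cite{Rok52}, the signature of $D$ is divisible by $16$. But the signature equals
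\[ \tfrac13\bigl(p_1(B)-m^2v^2\bigr)mv=2m(5m^2-1)\equiv8\pmod{16}.\qedhere \]
\end{proof}

\begin{lem}\label{scalar}
The elements of $H^2(B;\Q)$ with square zero form the line $\Q t$. Every graded automorphism $\theta$ of $H^*(B;\Q)$ acts on $H^2$ by a scalar.
\end{lem}

\begin{proof}
Modulo $t$ we have $(ax+by)^2=(a^2+b^2)x^2$ with $x^2\neq0$. This proves the first assertion, so $\theta$ preserves $\Q t$. Extend the scalars to $\Q(i)$ and put $e:=x+iy$. The same formula shows that, modulo $t$, $\theta(e)$ is $\kappa e$ or $\kappa\bar e$ with $\kappa\in\Q(i)^\times$. Let $\nu\in\Q^\times$ be the scalar by which $\theta$ acts on $H^6$. By \eqref{cubic}, $(e+ct)^3=2+4i$ for every $c$.

In the second case, $\kappa^3(1-2i)=\nu(1+2i)$. Hence $(\kappa/\bar\kappa)^3=\bigl((1+2i)/(1-2i)\bigr)^2$, which is impossible by the valuation at the prime $1+2i$. In the first case, $\kappa^3=\nu$. So $\kappa/\bar\kappa$ is a cube root of unity in $\Q(i)$, and $\kappa$ is rational. Dividing $\theta$ by $\kappa$ on $H^2$, we may assume that $\theta$ is the identity modulo $t$ and preserves \eqref{cubic}. The last term of \eqref{cubic} then forces $\theta$ to be the identity.
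\end{proof}

For $\varepsilon\in\{\pm1\}^{n-3}$, put $\alpha_j:=(2j-1)u+\varepsilon_jv$ $(j=1,\dots,n-3)$. Let $M_\varepsilon$ be the quasitoric manifold over $I^n$ obtained by adding new basis elements $s_j$ and new pairs $(s_j,s_j+\alpha_j)$ to those of $B$. With $z_j:=2s_j+\alpha_j$, we have
\[ H^*(M_\varepsilon;\Q)=H^*(B;\Q)[z_1,\dots,z_{n-3}]/(z_j^2-\alpha_j^2). \]
The classes $\alpha_j^2=(2j-1)^2u^2+v^2$ do not depend on $\varepsilon$, and no two of them are proportional. We use primes for the classes of a second manifold $M_{\varepsilon'}$. The substitution $s'_j\mapsto s_j+(\alpha_j-\alpha'_j)/2$ is integral and sends $z'_j$ to $z_j$. So all the $M_\varepsilon$ have isomorphic integral cohomology rings.

\begin{lem}\label{zerodiv}
Let $a,b\in H^2(M_\varepsilon;\Q)$ be non-zero with $ab=0$. Then either $a,b\in H^2(B;\Q)$, or
\begin{equation}\label{second}
(a,b)=\bigl(\lambda(z_j+\delta),\ \mu(z_j-\delta)\bigr)
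\end{equation}
for some $j$, some $\lambda,\mu\in\Q^\times$, and some $\delta\in H^2(B;\Q)$ with $\delta^2=\alpha_j^2$.
\end{lem}

\begin{proof}
Write $a=a_0+\sum\lambda_jz_j$ and $b=b_0+\sum\mu_jz_j$ with $a_0,b_0\in H^2(B;\Q)$. The equation $ab=0$ means
\[ \lambda_i\mu_j+\lambda_j\mu_i=0\ \ (i\neq j),\qquad\lambda_jb_0+\mu_ja_0=0,\qquad a_0b_0+\sum\lambda_j\mu_j\alpha_j^2=0. \]
If exactly one of $\lambda_j,\mu_j$ were zero, then $a$ or $b$ would be zero. So the two sequences have the same support. On this support the ratios $\mu_j/\lambda_j$ are pairwise opposite, so it has at most two elements. If it is $\{i,j\}$, then $a_0=b_0=0$ and $\alpha_i^2,\alpha_j^2$ are proportional, which is false. The remaining cases give the two alternatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $g\colon M_\varepsilon\to M_{\varepsilon'}$ have odd degree. We show that $\varepsilon=\varepsilon'$. By Poincar\'e duality, $g^*$ is an isomorphism with coefficients in $\Q$ and in $\F_2$. By Lemmas \ref{scalar} and \ref{zerodiv}, $g^*t=mt$ for an odd integer $m$.

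We claim that $g^*$ preserves $H^2(B;\Q)$. If not, then $(g^*x,g^*y)$ has the form \eqref{second}, and $g^*H^2(B;\Q)$ has the basis $z_j,\delta,t$. The image of the third pair of $B$ spans this space together with $t$. So it also has the form \eqref{second}, with the same $j$ and some $\delta'\in\Q\delta+\Q t$. Now $\delta'^2=\delta^2$, and this class is non-zero modulo $t$. Hence $\delta'\equiv\pm\delta\bmod t$, and the two pairs determine the same two lines modulo $t$. This is impossible, because $x$, $y$, $y-x$, $y+x$ are pairwise non-proportional. So the claim holds, and by Lemma \ref{scalar}, $g^*$ is multiplication by $m$ on $H^2(B;\Q)$.

The image of $(s'_j,s'_j+\alpha'_j)$ does not lie in $H^2(B;\Q)$. So it equals $(\lambda(z_i+\delta),\mu(z_i-\delta))$ for some $i$, with $\delta^2=\alpha_i^2$. The difference of its entries is $m\alpha'_j$, which gives $\lambda=\mu$ and $-2\lambda\delta=m\alpha'_j$. Squaring, we get $i=j$ and $2\lambda=\pm m$. Thus $g^*z'_j=\pm mz_j$.

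By Lemma \ref{realize}, there is a map $B\to M_\varepsilon$ that induces the identity on $H^2(B;\Z)$ and sends every $s_j$ to $0$, and so $z_j$ to $\alpha_j$. Pulling back the strong pair $(s'_j,s'_j+\alpha'_j)$ to $B$, we find that
\[ \Bigl(\tfrac m2(\pm\alpha_j-\alpha'_j),\ \tfrac m2(\pm\alpha_j+\alpha'_j)\Bigr) \]
is strong. If $\varepsilon_j\neq\varepsilon'_j$, this pair is $(m(2j-1)u,mv)$ up to order and signs, contrary to Lemma \ref{rokhlin}. Hence $\varepsilon=\varepsilon'$.

Finally, the $2$-localization of $M_{\varepsilon'}$ is the telescope of the self-maps $\psi_3,\psi_5,\psi_7,\dots$. Suppose that it is homotopy equivalent to the $2$-localization of $M_\varepsilon$. By compactness, the resulting map from $M_\varepsilon$ to the telescope factors up to homotopy through a finite stage. This gives a map $M_\varepsilon\to M_{\varepsilon'}$ of odd degree, and so again $\varepsilon=\varepsilon'$.
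\end{proof}

\end{document}
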